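\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[A short proof of uniform small energy regularity]{A short proof of uniform small energy regularity for fractional geometric problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the small energy regularity theorem of Badran and Cozzi for parabolic Ginzburg--Landau boundary reactions. Adding a convex function of the solution to the gradient density cancels the potential in the Bochner inequality, and the estimate then follows from a mean value inequality. We also give a direct proof of their theorem on fractional harmonic maps to spheres. All constants are uniform as $s\nearrow1$.
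\end{abstract}

\maketitle

\section{Introduction}

The regularity theory of fractional harmonic maps began with the work of Da Lio and Rivi\`ere \cite{DLR}. Partial regularity for sphere-valued maps was proved by Millot, Pegon and Schikorra \cite{MPS}; see \cite{KNS} for more general kernels. Millot and Sire \cite{MS} approximated half-harmonic maps by Ginzburg--Landau boundary reactions. Hyder, Segatti, Sire and Wang \cite{HSSW} introduced the parabolic version of this approximation and proved a small energy estimate for it when $s=\frac12$, leaving the other exponents open. More recently, the defect measures of that flow were studied in \cite{DHS}, and stationary solutions of the limiting flow in \cite{DHSW}.

\medskip

Badran and Cozzi \cite{BC} extended the estimate of \cite{HSSW} to every $s\in(0,1)$, with constants that do not degenerate as $s\nearrow1$. They also obtained a uniform estimate for fractional harmonic maps, motivated by nonlocal minimal surfaces of higher codimension. The purpose of this note is to prove both theorems by shorter arguments. No result of \cite{BC} or \cite{HSSW} is assumed.

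\medskip

The difficulty in the parabolic problem is the potential $\eps^{-2s}(1-|u|^2)$, which appears in the boundary condition for the derivatives of the solution. In \cite{BC} it is bounded pointwise, by means of a clearing-out lemma, the nonlocal equation for $|u|^2$ and barriers for $(\partial_t-\Delta)^s$. The bound is then used in a Moser iteration that is uniform in $s$. We do not estimate the potential at all. On a cylinder where the trace $u$ stays near a vector $q$, we add to the gradient density a multiple of
\[
\max\{|U|,1\}-\frac{q}{|q|}\cdot U .
\]
This function is convex in $U$, hence a subsolution. Its boundary flux cancels the potential, up to a multiple of $\eps^{-2s}(1-|u|^2)^2$, and this error is one of the terms dissipated in the monotonicity formula. One integration against the heat kernel concludes the proof.

\medskip

The other ingredients are known. The frame is the argument of Schoen \cite{Schoen} and Struwe \cite{Struwe,CS}, as in \cite{HSSW,BC}. The monotonicity formula is from \cite{HSSW}, and the Bochner inequality is a variant of the one in \cite{BC}. To move the centre of the Gaussian we use the integral maximum principle of Aronson \cite{Aronson,Grigoryan}. Combining a gradient with a convex function of the solution is an instance of Bernstein's method; for harmonic maps into small balls see \cite{JK,Choi}.

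For fractional harmonic maps, \cite{BC} relies on the non-uniform theorem of \cite{MPS} and on dimension reduction. We instead adapt two classical arguments: the proof by Chang, Wang and Yang \cite{CWY} of the theorems of H\'elein and Evans \cite{Helein,Evans}, and the maximum principle of J\"ager and Kaul \cite{JK}.

\subsection{Main results}

Write $X=(x,z)\in\R^{m+1}_+=\R^m\times(0,\infty)$ and identify $x$ with $(x,0)$. For $s\in(0,1)$ set
\[
a\coloneqq1-2s,\qquad n\coloneqq m+1+a,\qquad \delta_s\coloneqq2^{2s-1}\frac{\Gamma(s)}{\Gamma(1-s)} .
\]
For $\eps>0$ we consider maps $U$ with values in $\R^\ell$ and trace $u=U|_{z=0}$ that solve
\begin{equation}\label{eq:GL}
\begin{cases}
z^a\partial_tU=\div(z^a\nabla U)&\text{in }\R^{m+1}_+\times(0,\infty),\\
-\lim_{z\downarrow0}z^a\partial_zU=\eps^{-2s}(1-|u|^2)u&\text{on }\R^m\times(0,\infty).
\end{cases}
\end{equation}
As in \cite{BC}, solutions are qualitatively regular and the issue is the size of their derivatives. We call $F$ \emph{regular} if it is smooth for $z>0$ and if $F$, $z^a\partial_zF$ and their derivatives in $(x,t)$ extend continuously to $z=0$. The solutions in \cite{BC} have finite energy. We only ask that the energy in a ball grow at most polynomially with the radius, locally uniformly in $t>0$.

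The backward heat kernel at a boundary point $Z_0=(x_0,t_0)$ is
\[
\G_{Z_0}(X,t)\coloneqq\frac{(t_0-t)^{-n/2}}{\Gamma(s)(4\pi)^{m/2}}\exp\Big(-\frac{|X-x_0|^2}{4(t_0-t)}\Big),\qquad t<t_0,
\]
and for $0<R\le\frac12\sqrt{t_0}$ we put
\[
\Phi_\eps(U,Z_0,R)\coloneqq\int_{t_0-4R^2}^{t_0-R^2}\bigg(\int_{\R^{m+1}_+}z^a\frac{|\nabla U|^2}2\G_{Z_0}\,dX+\int_{\R^m}\frac{(1-|u|^2)^2}{4\eps^{2s}}\G_{Z_0}\,dx\bigg)dt .
\]
Let $B_r(x_0)$ be the ball in $\R^m$ and $D_r(x_0)\coloneqq B_r(x_0)\times(0,r)$. The thin and the extended parabolic cylinders are
\[
P_r(Z_0)\coloneqq B_r(x_0)\times(t_0-r^2,t_0+r^2),\qquad P_r^+(Z_0)\coloneqq D_r(x_0)\times(t_0-r^2,t_0+r^2).
\]

\begin{theorem}\label{thm:GL}
Given $s_0\in(0,1)$, there are $\eta_0,C>0$, depending only on $m$ and $s_0$, with the following property. Let $s\in(s_0,1)$ and $\eps>0$, and let $U$ solve \eqref{eq:GL}. If $\delta_s\Phi_\eps(U,Z_0,R)\le\eta_0$, then
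\begin{equation}\label{eq:thin}
\sup_{P_{R/4}(Z_0)}R^2\big(|\nabla_xU|^2+|\partial_tU|\big)\le16 .
\end{equation}
Moreover,
\begin{equation}\label{eq:thick}
\sup_{P^+_{R/8}(Z_0)}R^2\big(|\nabla_xU|^2+|\partial_tU|\big)\le C\big(1+\Phi_\eps(U,Z_0,R)\big).
\end{equation}
\end{theorem}

\begin{remark}
On $(s_0,1)$ the factor $\delta_s$ is comparable to $1-s$. Our hypothesis is therefore weaker than smallness of $\Phi_\eps$, and \eqref{eq:thin} contains \cite[Theorem 1]{BC}. The argument in \cite{BC} uses $|u|\le1$ and lets the initial energy enter the size of the cylinder. Neither is needed here.
\end{remark}

For the second result, let $u\colon\R^m\to\Sp^{\ell-1}$ and let $U$ be its Caffarelli--Silvestre extension. Assume that $U$ has locally finite weighted energy and satisfies, in the weak sense,
\begin{equation}\label{eq:FHM}
\div(z^a\nabla U)=0\ \text{ in }\R^{m+1}_+,\qquad-\delta_s\lim_{z\downarrow0}z^a\partial_zU=\Lambda u\ \text{ on }\R^m,
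\end{equation}
with $0\le\Lambda\in L^1_{\rm loc}(\R^m)$. Fractional harmonic maps satisfy \eqref{eq:FHM} with $\Lambda$ a positive multiple of $\int|u(x)-u(y)|^2|x-y|^{-m-2s}dy$. The scale-invariant energy on the half-ball $B_r^+(x)\subset\R^{m+1}_+$ is
\[
\Psi_s(U,x,r)\coloneqq r^{2s-m}\int_{B_r^+(x)}z^a|\nabla U|^2\,dX .
\]

\begin{theorem}\label{thm:FHM}
Given $s_0\in(0,1)$, there are $\eta_1,\delta,C>0$, depending only on $m,\ell$ and $s_0$, with the following property. Let $s\in(s_0,1)$, let $U$ solve \eqref{eq:FHM}, and assume that $\Psi_s(U,x,\cdot)$ is non-decreasing for every $x\in\R^m$. If $\delta_s\Psi_s(U,x_0,r)\le\eta_1$, then $u$ is Lipschitz in $B_{\delta r}(x_0)$ and
\[
r^2\|\nabla u\|^2_{L^\infty(B_{\delta r}(x_0))}\le C\delta_s\Psi_s(U,x_0,r).
\]
\end{theorem}

This contains \cite[Theorem 2]{BC}. Its proof is independent of that of Theorem \ref{thm:GL}.

\subsection{The extension setting}

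We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $m$ and $s_0$ (and on $\ell$ in Section \ref{sec:FHM}). Set
\[
d\nu\coloneqq\delta_sz^a\,dX,\qquad\Delta_a\coloneqq\Delta+\frac az\partial_z,\qquad L\coloneqq\partial_t-\Delta_a,\qquad NF\coloneqq-\delta_s\lim_{z\downarrow0}z^a\partial_zF .
\]
Averages over extended sets are taken with respect to $d\nu$ or $d\nu\,dt$. Since $\delta_s$ is comparable to $1+a$, the measure $\nu(D_r)$ is comparable to $r^n$, uniformly in $s\in(s_0,1)$. Green's formula reads
\begin{equation}\label{eq:green}
\int\nabla F\cdot\nabla\zeta\,d\nu=-\int\zeta\,\Delta_aF\,d\nu+\int_{\R^m}\zeta\,NF\,dx .
\end{equation}
A direct computation shows that $(\partial_t+\Delta_a)\G_{Z_0}=0$ and that
\begin{equation}\label{eq:mass}
\int\G_{Z_0}(\cdot,t)\,d\nu=1,\qquad\int_{\R^m}\G_{Z_0}(\cdot,t)\,dx=\frac{(t_0-t)^{s-1}}{\Gamma(s)} .
\end{equation}
By Cauchy--Schwarz, $|U(x,z)-u(x)|^2\le\frac{z^{2s}}{2s}\int_0^r\sigma^a|\partial_zU(x,\sigma)|^2d\sigma$ for $0<z<r$. Integrating, we get
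\begin{equation}\label{eq:vertical}
\int_{D_r}|U-u|^2\,d\nu\le\frac{r^2}{4s}\int_{D_r}|\partial_zU|^2\,d\nu .
\end{equation}

\section{Parabolic Ginzburg--Landau boundary reactions}

In this section $U$ solves \eqref{eq:GL}. With
\[
\lambda\coloneqq\delta_s\eps^{-2s},\qquad V\coloneqq\lambda(1-|u|^2),\qquad W(u)\coloneqq\tfrac\lambda4(1-|u|^2)^2,
\]
the system becomes $LU=0$, $NU=Vu=-W'(u)$. For a boundary point $Z=(x,t)$ we use the backward cylinders
\[
Q_r(Z)\coloneqq B_r(x)\times(t-r^2,t],\qquad Q_r^+(Z)\coloneqq D_r(x)\times(t-r^2,t].
\]

\subsection{The monotone quantity}

Let $d\mu_t\coloneqq\frac12|\nabla U|^2d\nu+W(u)\,dx|_{z=0}$ be the energy measure at time $t$. For $Z_1=(x_1,t_1)$ set
\[
\Theta(Z_1,\tau)\coloneqq\tau\int\G_{Z_1}(\cdot,t_1-\tau)\,d\mu_{t_1-\tau}.
\]
Part (ii) of the next lemma is the monotonicity formula of \cite[Lemma 3.1]{HSSW} with its remainder; compare \cite[Lemma 2.2]{BC}.

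\begin{lemma}\label{lem:mono}
\textup{(i)} For every $T$, the integral $\int\exp\big(-\frac{|X-x_1|^2}{2(T-t)}\big)d\mu_t$ is non-increasing in $t<T$.

\textup{(ii)} The function $\Theta(Z_1,\cdot)$ is locally absolutely continuous and, with integrals taken at time $t_1-\tau$,
\begin{equation}\label{eq:mono}
\partial_\tau\Theta=\tau\int\Big|\partial_tU-\frac{(X-x_1)\cdot\nabla U}{2\tau}\Big|^2\G_{Z_1}\,d\nu+s\int_{\R^m}W(u)\,\G_{Z_1}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Translate so that $Z_1=(0,0)$. If $\varphi$ has compact support in $X$, then \eqref{eq:green} with $\zeta=\varphi\,\partial_tU$ gives
\begin{equation}\label{eq:energy}
\frac d{dt}\int\varphi\,d\mu_t=\int\partial_t\varphi\,d\mu_t-\int\Big(\varphi|\partial_tU|^2+\partial_tU\cdot(\nabla\varphi\cdot\nabla U)\Big)d\nu .
\end{equation}
Taking for $\varphi$ the square of a cut-off, we see that $\iint_{D_\rho}|\partial_tU|^2d\nu\,dt$ also grows at most polynomially in $\rho$, on compact time intervals. Gaussian weights are therefore admissible here and below: the errors caused by a cut-off at radius $\rho$ tend to zero in $L^1_{\rm loc}(dt)$.

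For $\varphi>0$, Young's inequality bounds the right-hand side of \eqref{eq:energy} by $\int\big(\partial_t\varphi+\frac{|\nabla\varphi|^2}{2\varphi}\big)d\mu_t$. The integrand vanishes for the weight in (i), which proves (i).

For (ii), put $\tilde U(Y,\tau)\coloneqq U(\sqrt\tau\,Y,-\tau)$ and $\gamma\coloneqq\G_{Z_1}(\cdot,-1)$. Then
\[
\Theta=\frac12\int|\nabla\tilde U|^2\gamma\,d\nu+\tau^s\int_{\R^m}W(\tilde u)\gamma\,dy,
\]
and the system reads $\Delta_a\tilde U-\frac12Y\cdot\nabla\tilde U=-\tau\partial_\tau\tilde U$, $N\tilde U=-\tau^sW'(\tilde u)$. Differentiate $\Theta$ and use \eqref{eq:green} with $\zeta=\gamma\,\partial_\tau\tilde U$. The terms containing $W'$ cancel, and we are left with
\[
\partial_\tau\Theta=\tau\int|\partial_\tau\tilde U|^2\gamma\,d\nu+s\tau^{s-1}\int_{\R^m}W(\tilde u)\gamma\,dy .
\]
This is \eqref{eq:mono} in the new variables.
\end{proof}

Parabolic rescaling only changes $\eps$. From now on we therefore take $R=1$ and $Z_0=(0,0)$, so that $U$ is defined for $t>-4$. The energy bound passes to all nearby points and all smaller scales.

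\begin{lemma}\label{lem:small}
If $\delta_s\Phi_\eps(U,0,1)\le\eta$, then for all $Z\in\overline{P_{1/2}}$ and $0<r\le\frac14$,
\[
\fint_{Q_r^+(Z)}\big(r^2|\nabla U|^2+r^4|\partial_tU|^2\big)+\int_{Q_r(Z)}W(u)\,\G_Z\,dx\,dt\lesssim\eta .
\]
\end{lemma}

\begin{proof}
By monotonicity, $\eta\ge\int_1^4\Theta(0,\tau)\frac{d\tau}\tau\ge\Theta(0,1)$. Lemma \ref{lem:mono}(i) with $T=1$ then gives
\[
\int e^{-|X|^2}d\mu_t\le\int e^{-\frac{|X|^2}{2(1-t)}}d\mu_t\le\int e^{-\frac{|X|^2}4}d\mu_{-1}\lesssim\eta\qquad\text{for }-1\le t\le\tfrac12 .
\]
Let $|x_1|,|t_1|\le\frac12$. Since $\G_{Z_1}(X,t_1-\frac18)\lesssim e^{-2|X-x_1|^2}\lesssim e^{-|X|^2}$, we have $\Theta(Z_1,\frac18)\lesssim\eta$. Hence
\[
\Theta(Z_1,\tau)\lesssim\eta\quad\text{for }0<\tau\le\tfrac18,\qquad\int_0^{1/8}\partial_\tau\Theta(Z_1,\tau)\,d\tau\lesssim\eta .
\]
With $Z_1=Z$, the last term of \eqref{eq:mono} gives the bound on $W$. Now let $Z_1$ be $Z$ shifted forward in time by $r^2$. On $Q_r^+(Z)$ we have $r^2\le\tau\le2r^2\le\frac18$, $\G_{Z_1}\gtrsim r^{-n}$ and $|X-x_1|/2\tau\le1/r$. So the bound on $\Theta$ controls $\nabla U$, and then the first term of \eqref{eq:mono} controls $\partial_tU$.
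\end{proof}

\subsection{The Bochner inequality and a convex correction}

Let $w$ be one of $\partial_{x_j}U$, $\partial_tU$. Differentiating the system gives $Lw=0$ and $Nw=Vw-2\lambda(u\cdot w)u$. Therefore
\begin{equation}\label{eq:bochner}
L|w|^2\le0,\qquad N|w|^2\le2V_+|w|^2 ,
\end{equation}
where $V_+=\max\{V,0\}$. The next lemma provides a subsolution whose flux contains $V_+$ with the opposite sign.

\begin{lemma}\label{lem:convex}
Let $p\in\R^\ell$ be a unit vector and let $\kappa>0$. There is a smooth $2$-Lipschitz function $\phi\colon\R^\ell\to\R$ such that $L\phi(U)\le0$ and
\[
N\phi(U)\le-\tfrac12V_++4W(u)+\kappa\qquad\text{wherever }p\cdot u\ge|u|-\tfrac12 .
\]
\end{lemma}

\begin{proof}
We smooth the function $\max\{|v|,1\}-p\cdot v$. Choose $\sigma\in(0,1)$ with $6\lambda\sigma\le\kappa$, and a smooth convex $\beta$ with $\beta'=0$ on $[0,1]$ and $\beta'=1$ on $[1+\sigma,\infty)$. Then $\phi(v)\coloneqq\beta(|v|)-p\cdot v$ is convex and $2$-Lipschitz. Thus $L\phi(U)\le0$, and
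\[
N\phi(U)=V\big(\beta'(|u|)|u|-p\cdot u\big).
\]
If $|u|\le1$, then $V\ge0$ and
\[
N\phi(U)\le V\big(\tfrac12-|u|\big)\le-\tfrac12V+V(1-|u|^2)=-\tfrac12V+4W(u).
\]
If $|u|\ge1+\sigma$, then $V<0$ and the bracket is non-negative, so $N\phi(U)\le0$. If $1<|u|<1+\sigma$, then $V<0$ and $N\phi(U)\le|V||u|\le6\lambda\sigma$.
\end{proof}

\subsection{Schoen's argument and the proof of Theorem \ref{thm:GL}}

\begin{proof}[Proof of \eqref{eq:thin}]
Let $\theta\in(0,\frac1{16}]$ be a small constant, fixed at the end, and set $\eta_0\coloneqq\theta^5$. On the thin cylinder $\overline{P_{1/2}}$ consider
\[
e\coloneqq|\nabla_xu|^2+|\partial_tu|,\qquad d(x,t)\coloneqq\tfrac12-\max\{|x|,|t|^{1/2}\}.
\]
Since $d\ge\frac14$ on $P_{1/4}$, it suffices to prove that $d^2e\le1$. Suppose instead that the maximum of $d^2e$, attained at $Z$, is larger than $1$. Put
\[
M\coloneqq\sqrt{e(Z)},\qquad r\coloneqq\theta/M,\qquad q\coloneqq u(Z).
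\]
Then $r\le\frac12d(Z)\le\frac14$. On $Q_r(Z)$ we have $d\ge\frac12d(Z)$, so $e\le4M^2$ and
\begin{equation}\label{eq:osc}
|u-q|\le2Mr+4M^2r^2\le4\theta\le\tfrac14 .
\end{equation}
Choose a unit vector $p$ with $p\cdot q=|q|$. By \eqref{eq:osc}, $p\cdot u\ge|q|-\frac14\ge|u|-\frac12$ on $Q_r(Z)$. Take $\phi$ from Lemma \ref{lem:convex} with $\kappa=\eta_0$, and define
\[
g\coloneqq\frac{|\nabla_xU|^2}{M^2}+\frac{|\partial_tU|^2}{M^4},\qquad F\coloneqq g+80\big(\phi(U)-\phi(q)\big).
\]
With $b\coloneqq|\partial_tu(Z)|/M^2$ we have $F(Z)=1-b+b^2\ge\frac34$. On $Q_r(Z)$ we have $g\le20$, so $Ng\le40V_+$ by \eqref{eq:bochner}. The potential now cancels:
\[
LF\le0\quad\text{in }Q_r^+(Z),\qquad NF\le320\,W(u)+80\,\eta_0\quad\text{on }Q_r(Z).
\]
The mean value inequality (Lemma \ref{lem:mean}) gives
\[
\frac34\le F(Z)\lesssim\fint_{Q_r^+(Z)}g+\fint_{Q_r^+(Z)}|U-q|+\int_{Q_r(Z)}\big(W(u)+\eta_0\big)\G_Z\,dx\,dt .
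\]
We bound the three terms with Lemma \ref{lem:small}. The first is $\lesssim\theta^{-4}\eta_0$, because $1/M=r/\theta$. The second is $\lesssim\theta+\sqrt{\eta_0}$, by \eqref{eq:osc} and \eqref{eq:vertical}. The third is $\lesssim\eta_0$, using also \eqref{eq:mass}. Altogether $\frac34\lesssim\theta$, which is false if $\theta$ is small in terms of $m$ and $s_0$.
\end{proof}

The estimate off the boundary is a linear consequence of \eqref{eq:thin}.

\begin{proof}[Proof of \eqref{eq:thick}]
Now let $g\coloneqq|\nabla_xU|^2+|\partial_tU|^2$. Then $Lg\le0$, and $g\le K\coloneqq16+16^2$ on $P_{1/4}$. Since $a+2s=1$, the function $h\coloneqq z^{-s}(g-K)$ satisfies
\[
\partial_th\le\Delta_xh+\partial_z^2h+z^{-1}\partial_zh-s^2z^{-2}h .
\]
Regard $z$ as the radial variable of $\R^2$. Where $h$ is positive, it is then a subsolution of the ordinary heat equation in $\R^{m+2}$. As $g$ is regular, $h_+=O(z^s)$ on $P_{1/4}^+$. So $(h-1)_+$ vanishes near the axis $z=0$ and is a subsolution across it. The classical mean value inequality for the heat equation yields
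\[
\sup_{P^+_{1/8}}(h-1)_+\lesssim\int_{P^+_{1/4}}z^{1-s}g\,dX\,dt\le\int_{P^+_{1/4}}z^ag\,dX\,dt\lesssim\Phi_\eps(U,0,1).
\]
The last step is Lemma \ref{lem:small} with $\eta=\delta_s\Phi_\eps(U,0,1)$, applied on two cylinders of radius $\frac14$. Hence $g\lesssim1+\Phi_\eps(U,0,1)$ on $P^+_{1/8}$, and \eqref{eq:thick} follows.
\end{proof}

\section{Fractional harmonic maps}\label{sec:FHM}

Let $U$ be as in Theorem \ref{thm:FHM}. We may take $x_0=0$ and $r=1$, and we set $\eta\coloneqq\delta_s\Psi_s(U,0,1)$. By monotonicity,
\begin{equation}\label{eq:morrey}
\rho^{2-n}\int_{D_\rho(y)}|\nabla U|^2d\nu\lesssim\eta\qquad\text{for }y\in B_{1/2},\ \rho\le\tfrac14 .
\end{equation}
The extension is given by the Poisson formula \cite{CaS}
\begin{equation}\label{eq:poisson}
U(x,z)=\int_{\R^m}u(x+z\xi)\,\mathcal P(\xi)\,d\xi,\qquad\mathcal P(\xi)=\frac{\Gamma(\frac m2+s)}{\pi^{m/2}\Gamma(s)}(1+|\xi|^2)^{-\frac m2-s},
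\end{equation}
where $\int\mathcal P=1$; in particular $|U|\le1$. The weak form of \eqref{eq:FHM} is
\begin{equation}\label{eq:weak}
\int\nabla U\cdot\nabla\Xi\,d\nu=\int_{\R^m}\Lambda\,u\cdot\Xi\,dx
\end{equation}
for all bounded $\Xi$ with bounded support and $\nabla\Xi\in L^2(\nu)$.

Fix a radial $\psi\ge0$ in $C_c^\infty(\{|Y|<1\})$ with $\int\psi\,d\nu=1$ and $\|\psi\|_{C^1}\lesssim1$. Then $Y\psi(Y)=-\nabla\zeta_0(Y)$ for a radial $\zeta_0\ge0$ supported in the same ball. For $F$ with $\nabla F\in L^2_{\rm loc}(\nu)$, the averages $F_t(x)\coloneqq\int F(x+tY)\psi(Y)\,d\nu(Y)$ satisfy
\begin{equation}\label{eq:avg}
\partial_tF_t(x)=-\int\nabla F(x+tY)\cdot\nabla\zeta_0(Y)\,d\nu(Y).
\end{equation}
We first show that the oscillation of $u$ decays.

\begin{lemma}\label{lem:decay}
Let $y\in B_{1/2}$, $\rho\le\frac14$ and $q\in\Sp^{\ell-1}$. Suppose that $\fint_{B_\rho(y)}|U(x,z)-q|^2dx\le A^2$ for all $0<z<\rho$. Then, for $0<\theta\le\frac12$,
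\[
\inf_{c\in\R^\ell}\fint_{B_{\theta\rho}(y)}|u-c|\,dx\lesssim\big(\theta+\theta^{-m}\sqrt\eta\,\big)A .
\]
\end{lemma}

\begin{proof}
Rescale so that $y=0$ and $\rho=1$. For $v\in\R^\ell$ and a scalar test function $\zeta$, the map $\Xi=\zeta\big((q\cdot U)v-(v\cdot U)q\big)$ is orthogonal to $U$. So \eqref{eq:weak} gives the conservation law
\[
\int J\cdot\nabla\zeta\,d\nu=0,\qquad J\coloneqq(q\cdot U)\nabla U-U\,\nabla(q\cdot U).
\]
Let $F\coloneqq U-q+\frac12(1-|U|^2)q$. Its trace is $u-q$, and $|F|\le2|U-q|$. Moreover,
\[
f\coloneqq\nabla F-J=(1-q\cdot U)\nabla U+(U-q)(q\cdot\nabla U)-q\big((U-q)\cdot\nabla U\big)
\]
satisfies $|f|\le3|U-q||\nabla U|$. Thus $\|f(\cdot,z)\|_{L^1(B_1)}\lesssim A\,k(z)$, where $k(z)\coloneqq\|\nabla U(\cdot,z)\|_{L^2(B_1)}$.

By the conservation law we may replace $\nabla F$ by $f$ in \eqref{eq:avg}. For $t\le\frac12$, Cauchy--Schwarz and \eqref{eq:morrey} then give
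\[
\|\partial_tF_t\|_{L^1(B_{1/2})}\lesssim A\int_0^1k(tz)\,\delta_sz^adz\lesssim A\Big(\int_0^1k(tz)^2\,\delta_sz^adz\Big)^{1/2}\lesssim A\,t^{s-1}\sqrt\eta .
\]
Since $F_t\to u-q$ in $L^1(B_{1/2})$ as $t\to0$, we obtain $\|u-q-F_{1/2}\|_{L^1(B_{1/2})}\lesssim A\sqrt\eta$. Finally, $|\nabla F_{1/2}|\lesssim\int_{D_1}|F|\,d\nu\lesssim A$ on $B_{1/2}$. Take $c=q+F_{1/2}(0)$.
\end{proof}

Write $[u]_B\coloneqq\sup_{B'\subset B}\inf_c\fint_{B'}|u-c|$ for the BMO seminorm on a ball $B$. We use the following standard form of the John--Nirenberg inequality \cite{JN}. If two balls $B',B''$ of radius $\rho$ lie in a ball $B$ of radius $T\rho$, and $u_{B'}$ is the mean of $u$ on $B'$, then
\begin{equation}\label{eq:JN}
\Big(\fint_{B''}|u-u_{B'}|^2\Big)^{1/2}\lesssim\log(1+T)\,[u]_B .
\end{equation}

\begin{lemma}\label{lem:holder}
Let $\alpha\coloneqq s_0$. If $\eta$ is small in terms of $m,\ell,s_0$, then $u\in C^\alpha(B_{1/8})$ and $|U(X)-u(0)|\lesssim|X|^\alpha$.
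\end{lemma}

\begin{proof}
Fix $x_1\in B_{1/4}$ and let $\omega(t)\coloneqq[u]_{B_t(x_1)}\le1$. We claim that, for a suitable $\theta\le\frac12$ and all $r\le\frac14$ and $K>0$,
\begin{equation}\label{eq:step}
\omega(t)\le Kt^\alpha\ \text{ for all }t\ge r\quad\Longrightarrow\quad\omega(\theta r)\le K(\theta r)^\alpha .
\end{equation}
Let $B_{\theta\rho}(y)\subset B_{\theta r}(x_1)$, and let $q$ be a point of the sphere closest to $u_{B_\rho(y)}$. Then $|u-q|\le2|u-u_{B_\rho(y)}|$. For $0<z<\rho$, the balls $B_\rho(y)$ and $B_\rho(y+z\xi)$ lie in $B_{(1+|\xi|)\rho}(y)\subset B_{(2+|\xi|)r}(x_1)$. By \eqref{eq:poisson}, Minkowski's inequality and \eqref{eq:JN},
\[
\Big(\fint_{B_\rho(y)}|U(x,z)-q|^2dx\Big)^{1/2}\lesssim Kr^\alpha\int_{\R^m}(2+|\xi|)^\alpha\log(2+|\xi|)\,\mathcal P(\xi)\,d\xi\lesssim Kr^\alpha ,
\]
because $2s-\alpha\ge s_0$. Lemma \ref{lem:decay} gives $\omega(\theta r)\lesssim(\theta+\theta^{-m}\sqrt\eta)Kr^\alpha$. Since $\alpha<1$, this proves \eqref{eq:step} if we choose first $\theta$ and then $\eta$ small.

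With $K=(4/\theta)^\alpha$, the bound $\omega(t)\le Kt^\alpha$ is trivial for $t\ge\theta/4$. Iterating \eqref{eq:step} extends it to all $t>0$. By Campanato's characterisation of H\"older functions \cite{Campanato}, $\|u\|_{C^\alpha(B_{1/8})}\lesssim1$. As $|u|=1$, we get $|u(x)-u(0)|\lesssim|x|^\alpha$ almost everywhere in $\R^m$, and \eqref{eq:poisson} gives the bound on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FHM}]
Let $q\coloneqq u(0)$. By Lemma \ref{lem:holder} there is $\delta\le\frac1{32}$, depending only on $m,\ell,s_0$, such that $q\cdot U\ge\frac34$ on $D_{4\delta}$. Fix $h\in\R^m$ with $|h|<2\delta$, and denote translation by $h$ with a prime. On $D_{2\delta}$ set
\[
w\coloneqq U'-U,\qquad H\coloneqq q\cdot(U+U')-\tfrac54\in[\tfrac14,\tfrac34],\qquad F\coloneqq\frac{|w|^2}H .
\]
Let $\zeta\ge0$ be a test function supported in $B_{2\delta}\times[0,2\delta)$. Test the equation for $w$ with $2\zeta w/H$ and the equation for $H$ with $-\zeta|w|^2/H^2$. Adding the results, we find
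\begin{multline*}
\int\nabla F\cdot\nabla\zeta\,d\nu+\int\frac{2\zeta}H\Big|\nabla w-\frac wH\nabla H\Big|^2d\nu\\
=\int_{\R^m}\zeta\Big(\frac{2w\cdot(\Lambda'u'-\Lambda u)}H-\frac{|w|^2\,q\cdot(\Lambda'u'+\Lambda u)}{H^2}\Big)dx .
\end{multline*}
Since $|u|=|u'|=1$, we have $2w\cdot(\Lambda'u'-\Lambda u)=(\Lambda+\Lambda')|w|^2$. Also $q\cdot(\Lambda'u'+\Lambda u)\ge\frac34(\Lambda+\Lambda')\ge H(\Lambda+\Lambda')$. So the right-hand side is non-positive, and $\int\nabla F\cdot\nabla\zeta\,d\nu\le0$.

By \eqref{eq:avg}, $F_t(x)$ is non-decreasing in $t\in(0,\delta]$ for every $x\in B_\delta$. Therefore
\[
|u(x+h)-u(x)|^2\le F(x,0)\le F_\delta(x)\lesssim\int_{D_{2\delta}}|w|^2d\nu\le|h|^2\int_{D_{4\delta}}|\nabla U|^2d\nu\le\eta\,|h|^2 .\qedhere
\]
\end{proof}

\appendix
\section{Uniform mean value inequality}

The following consequence of Green's formula takes the place of the Moser iteration in \cite{BC}.

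\begin{lemma}\label{lem:mean}
Let $F$ be regular, with $LF\le0$ in $Q_r^+(Z)$ and $NF\le f$ on $Q_r(Z)$, where $f\ge0$. Then
\[
F(Z)\le C\fint_{Q_r^+(Z)}|F|+\int_{Q_r(Z)}f\,\G_Z\,dx\,dt,\qquad C=C(m,s_0).
\]
\end{lemma}

\begin{proof}
Take $Z=(0,0)$ and write $\G=\G_Z$. Let $\chi\coloneqq\chi_0(|X|^2/r^2)\,\chi_0(-t/r^2)$, where $\chi_0$ is smooth, $0\le\chi_0\le1$, $\chi_0=1$ on $[0,\frac14]$ and $\chi_0=0$ on $[\frac12,\infty)$. The function $\chi\G$ is even in $z$, so $N(\chi\G)=0$. Moreover,
\[
k\coloneqq(\partial_t+\Delta_a)(\chi\G)=\G\,(\partial_t+\Delta_a)\chi+2\nabla\chi\cdot\nabla\G
\]
vanishes where $\max\{|X|^2,-t\}<r^2/4$. Since $\Delta_a|X|^2=2n$, it satisfies $|k|\lesssim r^{-n-2}$. Applying \eqref{eq:green} twice,
\[
\frac d{dt}\int F\chi\G\,d\nu=\int(\chi\G\,LF+Fk)\,d\nu+\int_{\R^m}\chi\G\,NF\,dx\le\int Fk\,d\nu+\int_{B_r}f\,\G\,dx .
\]
Integrate over $-r^2<t<0$. The integral $\int F\chi\G\,d\nu$ vanishes at $t=-r^2$, and by \eqref{eq:mass} it tends to $F(Z)$ as $t\nearrow0$.
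\end{proof}

\begin{thebibliography}{99}

\bibitem{Aronson} D.~G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. 73 (1967), 890--896.

\bibitem{BC} M.~Badran and G.~Cozzi, \emph{Uniform small energy regularity for fractional geometric problems}, arXiv:2605.06128 (2026).

\bibitem{CaS} L.~Caffarelli and L.~Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.

\bibitem{Campanato} S.~Campanato, \emph{Propriet\`a di h\"olderianit\`a di alcune classi di funzioni}, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 175--188.

\bibitem{CWY} S.-Y.~A. Chang, L.~Wang and P.~C. Yang, \emph{Regularity of harmonic maps}, Comm. Pure Appl. Math. 52 (1999), 1099--1111.

\bibitem{CS} Y.~Chen and M.~Struwe, \emph{Existence and partial regularity results for the heat flow for harmonic maps}, Math. Z. 201 (1989), 83--103.

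\bibitem{Choi} H.~I. Choi, \emph{On the Liouville theorem for harmonic maps}, Proc. Amer. Math. Soc. 85 (1982), 91--94.

\bibitem{DLR} F.~Da Lio and T.~Rivi\`ere, \emph{Three-term commutator estimates and the regularity of $\frac12$-harmonic maps into spheres}, Anal. PDE 4 (2011), 149--190.

\bibitem{DHS} A.~Das, A.~Hyder and Y.~Sire, \emph{Parabolic defect measures for harmonic maps with free boundary}, arXiv:2609.14050 (2026).

\bibitem{DHSW} H.~Du, T.~Huang, A.~Schikorra and C.~Wang, \emph{Partial regularity of heat flow of fractional harmonic maps to spheres}, arXiv:2610.29191 (2026).

\bibitem{Evans} L.~C. Evans, \emph{Partial regularity for stationary harmonic maps into spheres}, Arch. Rational Mech. Anal. 116 (1991), 101--113.

\bibitem{Grigoryan} A.~Grigor'yan, \emph{Integral maximum principle and its applications}, Proc. Roy. Soc. Edinburgh Sect. A 124 (1994), 353--362.

\bibitem{Helein} F.~H\'elein, \emph{R\'egularit\'e des applications faiblement harmoniques entre une surface et une sph\`ere}, C. R. Acad. Sci. Paris S\'er. I Math. 311 (1990), 519--524.

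\bibitem{HSSW} A.~Hyder, A.~Segatti, Y.~Sire and C.~Wang, \emph{Partial regularity of the heat flow of half-harmonic maps and applications to harmonic maps with free boundary}, Comm. Partial Differential Equations 47 (2022), 1845--1882.

\bibitem{JK} W.~J\"ager and H.~Kaul, \emph{Uniqueness and stability of harmonic maps and their Jacobi fields}, Manuscripta Math. 28 (1979), 269--291.

\bibitem{JN} F.~John and L.~Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. 14 (1961), 415--426.

\bibitem{KNS} K.~Kim, S.~Nowak and Y.~Sire, \emph{Fine regularity of fractional harmonic maps and applications}, arXiv:2602.15715 (2026).

\bibitem{MPS} V.~Millot, M.~Pegon and A.~Schikorra, \emph{Partial regularity for fractional harmonic maps into spheres}, Arch. Ration. Mech. Anal. 242 (2021), 747--825.

\bibitem{MS} V.~Millot and Y.~Sire, \emph{On a fractional Ginzburg--Landau equation and $1/2$-harmonic maps into spheres}, Arch. Ration. Mech. Anal. 215 (2015), 125--210.

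\bibitem{Schoen} R.~M. Schoen, \emph{Analytic aspects of the harmonic map problem}, in Seminar on nonlinear partial differential equations (Berkeley, 1983), Math. Sci. Res. Inst. Publ. 2, Springer, New York, 1984, 321--358.

\bibitem{Struwe} M.~Struwe, \emph{On the evolution of harmonic maps in higher dimensions}, J. Differential Geom. 28 (1988), 485--502.

\end{thebibliography}

\end{document}
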